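\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\d}{\textup{d}}
\newcommand{\e}{\textup{e}}

\title{Real Fermionic T-duals in Type II Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fermionic T-duality requires complex Killing spinors and usually turns a real type II background into a complex one. We determine, locally, all the cases in which the result is real. We first show that the fermionic symmetry of Godazgar and Perry, which was proposed as a source of real transformations, coincides with fermionic T-duality and is trivial for real Killing spinors. We then show that a real dual always has the original dilaton, up to a constant, and that it exists for exactly two classes of backgrounds. These are waves with an explicit family of Ramond-Ramond profiles, and products $AdS_d\times S^d\times N$ with $d=2,3,5$. We construct all the real duals in both classes.
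\end{abstract}

\section{Introduction}

T-duality relates string backgrounds with very different geometries, and Buscher's rules \cite{buscher} have long been used to obtain new supergravity solutions from old ones. Its fermionic counterpart \cite{BM,BRTW} uses supersymmetries in place of isometries. It fixes the metric and the NSNS 3-form and changes the dilaton and the Ramond-Ramond (RR) fields. Together with bosonic T-duality it explains the dual superconformal symmetry of planar $\mathcal N=4$ super Yang-Mills theory.

The dualised supercharges must anticommute, which forces the Killing spinors to be complex. The dual fields are then usually complex too. Bakhmatov and Berman \cite{BB} posed the problem of deciding when they are real, and some examples are known. The maximally supersymmetric plane wave is self-dual under eight fermionic T-dualities, and it has a dual along two spinors that becomes real after a constant shift of the dilaton \cite{BB}. Several type IIA plane waves are also self-dual \cite{BOY}. Dekel and Oz \cite{DO} studied supercoset models and found self-dualities of $AdS_d\times S^d$, $d=2,3,5$, some of which are purely fermionic.

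There have also been two proposals for relaxing the constraint on the spinors. Godazgar and Perry \cite{GP} constructed a symmetry of the type II equations from two sets of Killing spinors and argued that these can be real. Later work notes that no examples have been found \cite{review,ABM}. Non-abelian fermionic T-duality \cite{ABM,ABM2,BHPZ} does admit real spinors, but it leads to double field theory unless bosonic directions are dualised as well.

In this paper we solve the reality problem for fermionic T-duality and for the symmetry of \cite{GP}. We find that the two transformations are the same, and that the second is trivial when its spinors are real. Real duals nevertheless arise from complex spinors. We show that they never change the dilaton, except by a constant, and that a real solution has a non-trivial real dual if and only if it is locally one of the following.
\begin{itemize}
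\item A wave with a parallel null vector, satisfying conditions (W1--W3) of section \ref{waves}. The RR profile may contain arbitrary functions, and the duality reflects part of it.
\item A product $AdS_d\times S^d\times N$ with $d=2,3,5$, satisfying conditions (P1--P3) of section \ref{products}. The duality rotates one index of the RR bispinor by an element of $U(1)$, $Sp(1)$ or $\{\pm1\}$, respectively.
\end{itemize}
We make no ansatz for the background, for the number of dualised spinors or for the constants of integration.

The paper is organised as follows. Section \ref{review} recalls fermionic T-duality and rewrites it in terms of one symmetric bispinor. In section \ref{reduction} we apply this to the symmetry of \cite{GP}. In section \ref{reality} we impose reality and find that there are two cases, which are solved in sections \ref{waves} and \ref{products}. Section \ref{comments} contains some consequences and open problems. Our conventions and an algebraic classification are given in the appendices.

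\section{Review of fermionic T-duality}
\label{review}

We treat types IIA and IIB together, in the conventions of appendix \ref{conv}. All statements are local. The RR field strengths, multiplied by $\e^{\phi}$, form a real $16\times16$ bispinor $\F$. A Killing spinor $\psi=(\varepsilon,\hat\varepsilon)$ satisfies
\begin{equation}
\nabla_a\psi=\Theta_a\psi,\qquad
\Theta_a=\begin{pmatrix}0&\F\hat\gamma_a\\-\F^T\gamma_a&0\end{pmatrix}.
\label{kse}
\end{equation}
Here $\nabla$ acts on unhatted and hatted spinor indices by the connections $\nabla^+$ and $\nabla^-$ with torsion $\mp H$. There are also two dilatino equations. At a point where $\hat\varepsilon=0$, the first of them reads
\begin{equation}
\left(\gamma^a\partial_a\phi-\tfrac1{12}H_{abc}\gamma^{abc}\right)\varepsilon=0.
\label{dilatino}
\end{equation}
The Einstein equation is
\begin{equation}
R_{ab}-\tfrac14H_{acd}H_b{}^{cd}+2\nabla_a\nabla_b\phi=\tr\left(\gamma_{(a}\F\hat\gamma_{b)}\F^T\right),
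\label{einstein}
\end{equation}
where the derivatives of $\phi$ are Levi-Civita. We write $\Gamma_a=\diag(\gamma_a,\hat\gamma_a)$ and $\tilde\Gamma_a=\diag(\gamma_a,-\hat\gamma_a)$. Throughout, $t$ is a future timelike vector, so that $\Gamma_t=t^a\Gamma_a$ is positive definite.

Let the columns of $\Psi$ be $n$ linearly independent complex Killing spinors, and let $C$ be an invertible symmetric matrix of functions, such that
\begin{equation}
\Psi^T\Gamma_a\Psi=0,\qquad \partial_aC=\Psi^T\tilde\Gamma_a\Psi.
\label{BMdata}
\end{equation}
Define
\[
\Omega=\Psi C^{-1}\Psi^T=\begin{pmatrix}P&S\\S^T&Q\end{pmatrix}.
\]
Berkovits and Maldacena \cite{BM} showed that a new solution is obtained by keeping $g$ and $H$ fixed and setting
\begin{equation}
\F'=\F+2S,\qquad \phi'=\phi+X,\qquad X=\tfrac12\log\det C.
\label{BMrule}
\end{equation}
The columns of $\Psi C^{-1}$ satisfy equation \eqref{kse} with $\F'$ in place of $\F$. In type IIA we allow $\F$ and $\F'$ to contain a 0-form, that is, a Romans mass \cite{review,massive}.

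A constant shift of $\phi$ at fixed $\F$ is a trivial symmetry. We therefore call the dual \emph{real} if $S$ and $\d X$ are real, and \emph{non-trivial} if $S\neq0$.

From equations \eqref{kse} and \eqref{BMdata},
\begin{equation}
\Omega\Gamma_a\Omega=0,\qquad
\nabla_a\Omega=\Theta_a\Omega+\Omega\Theta_a^T-\Omega\tilde\Gamma_a\Omega,
\label{omega}
\end{equation}
and
\begin{equation}
\partial_aX=\tfrac12\tr(\tilde\Gamma_a\Omega)=\tr(\gamma_aP).
\label{dX}
\end{equation}
Let $G=\F+S$, so that $\F=G-S$ and $\F'=G+S$. Given the first equation in \eqref{omega}, the second is equivalent to
\begin{equation}
\begin{aligned}
\nabla_aP&=G\hat\gamma_aS^T+S\hat\gamma_aG^T,\\
\nabla_aQ&=-G^T\gamma_aS-S^T\gamma_aG,\\
\nabla_aS&=G\hat\gamma_aQ-P\gamma_aG.
\end{aligned}
\label{blocks}
\end{equation}

We will also need a converse. Suppose that a symmetric $\Omega$ solves \eqref{omega}, and that its image at one point $x_0$ has a basis given by the values of Killing spinors $\Psi$. Then $\Omega(x_0)=\Psi C_0^{-1}\Psi^T$ for some invertible symmetric $C_0$. Integrate the second equation in \eqref{BMdata} along a curve from $x_0$, starting at $C_0$. Along this curve $\Psi C^{-1}\Psi^T$ and $\Omega$ solve the same initial value problem, so they agree. Since $\Psi$ is injective at every point, $C$ is independent of the curve, and $\Omega\Gamma_a\Omega=0$ gives $\Psi^T\Gamma_a\Psi=0$. Hence every such $\Omega$ is a fermionic T-duality.

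\section{Reduction of the fermionic symmetry}
\label{reduction}

The symmetry of \cite{GP} is specified by Killing spinors $\epsilon_I,\eta_I$ and functions $M_{IJ}$ with
\begin{equation}
\epsilon_I^T\Gamma_a\eta_J=0,\qquad
\partial_aM_{IJ}=-2M_{IL}\left(\eta_L^T\tilde\Gamma_a\epsilon_K\right)M_{KJ}.
\label{GPdata}
\end{equation}
The shifts of the RR fields and of $\d\phi$ are linear in
\[
\Omega=2\,\epsilon_IM_{IJ}\eta_J^T,
\]
and for symmetric $\Omega$ they are given by \eqref{BMrule} and \eqref{dX}. Equations \eqref{GPdata} imply that $\Omega$ solves \eqref{omega}.

It is further required in \cite{GP} that $\bar\epsilon_I\,\mathcal O\,\eta_JM_{IJ}=0$ for the following matrices $\mathcal O$, written in the 32-component notation of that paper:
\begin{align*}
\text{IIA}:&\quad 1,\quad\gamma_{ab}\gamma_{11},\quad\gamma_{abc},\quad\gamma_{abc}\gamma_{11},\quad\gamma_{abcd},\\
\text{IIB}:&\quad \gamma_ai\sigma^2,\quad\gamma_{abc},\quad\gamma_{abc}\sigma^1,\quad\gamma_{abc}\sigma^3,\quad\gamma_{abcde}i\sigma^2.
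\end{align*}
Each of these defines an antisymmetric bilinear form. The numbers of independent forms are
\[
1+45+120+120+210=496,\qquad 10+3\cdot120+126=496,
\]
and $496=\binom{32}{2}$. The constraints therefore say exactly that $\Omega$ is symmetric. Its image lies in the span of the $\epsilon_I$, so the converse in section \ref{review} applies.

By symmetry, the image also lies in the span of the $\eta_J$. If all the spinors are real, the intersection of the two spans has a real basis. By \eqref{GPdata}, each basis element obeys $\psi^T\Gamma_t\psi=0$, which is impossible. Hence $\Omega=0$.

We conclude that every transformation of \cite{GP} is a fermionic T-duality, and that it is the identity if $\epsilon_I$ and $\eta_I$ are real. In particular, the solutions with $\epsilon_I\neq\eta_I$ and antisymmetric $M_{IJ}$ reported there are fermionic T-dualities written in two different bases.

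\section{Reality conditions}
\label{reality}

Let the original background be real, and suppose that $S$ is real. Then
\[
\Omega=\cB+i\cA,\qquad
\cB=\begin{pmatrix}B&S\\S^T&\hat B\end{pmatrix},\qquad
\cA=\begin{pmatrix}A&0\\0&\hat A\end{pmatrix},
\]
with $\cA$ and $\cB$ real and symmetric. The first equation in \eqref{omega} becomes
\begin{equation}
\cB\Gamma_a\cB=\cA\Gamma_a\cA,\qquad \cB\Gamma_a\cA+\cA\Gamma_a\cB=0.
\label{alg}
\end{equation}
Since $\Gamma_t$ is positive, $\cA$ and $\cB$ have the same kernel, and hence the same image
\[
V=U\oplus\hat U,\qquad U=\operatorname{im}A,\qquad\hat U=\operatorname{im}\hat A.
\]
The complexification of $V$ is $\operatorname{im}\Omega+\operatorname{im}\bar\Omega$. Thus $V$ is spanned by the real and imaginary parts of $\Psi$, which are Killing spinors.

The inverse $\cA^{-1}$ is a non-degenerate symmetric form on $V$. Define operators on $U$, $\hat U$ and $V$ by
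\[
\rho_a=A\gamma_a,\qquad\hat\rho_a=\hat A\hat\gamma_a,\qquad\cJ=\cB\cA^{-1},
\]
and write $B=\beta A$, $\hat B=\hat\beta\hat A$ and $S=s\hat A$. Note that $\rho_t$ and $\hat\rho_t$ are invertible. Equations \eqref{alg} say that $\cJ$ anticommutes with $\diag(\rho_a,\hat\rho_a)$ and that $\cJ^2=-1$. In particular,
\begin{equation}
\beta\rho_a=-\rho_a\beta,\qquad\hat\beta\hat\rho_a=-\hat\rho_a\hat\beta,\qquad\rho_as=-s\hat\rho_a.
\label{anti}
\end{equation}
As $\Omega=(\cJ+i)\cA$ has rank $n$, we have $\dim V=2n$.

Now consider the dilaton. Equation \eqref{dX} gives
\[
\partial_aX=\tr(\beta\rho_a)+i\tr\rho_a,
\]
and the first term vanishes by \eqref{anti}. So the dual is real if and only if
\begin{equation}
\tr\rho_a=0,
\label{trace}
\end{equation}
and then \emph{$X$ is constant}. We assume \eqref{trace} from now on.

The imaginary parts of equations \eqref{blocks} are
\begin{equation}
\nabla^+A=0,\qquad\nabla^-\hat A=0,\qquad A\gamma_aG=G\hat\gamma_a\hat A.
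\label{parallel}
\end{equation}
Thus $U$ and $\hat U$ are parallel. Since $V$ is spanned by Killing spinors,
\begin{equation}
\F\hat\gamma_a\hat U\subset U,\qquad\F^T\gamma_aU\subset\hat U.
\label{invariant}
\end{equation}
Moreover, at any given point and for any $u\in U$, there is a Killing spinor with value $(u,0)$. Hence $u$ satisfies \eqref{dilatino}. The integrability condition of \eqref{kse} for this spinor determines the curvature of $\nabla^+$ on $U$:
\begin{equation}
\mathcal R^+_{ab}\,u=\left(\F\hat\gamma_a\F^T\gamma_b-\F\hat\gamma_b\F^T\gamma_a\right)u.
\label{curv}
\end{equation}

Let $D$ be the span of the null vectors $\ell^a(u)=u^T\gamma^au$ with $u\in U$, and define $\hat D$ similarly. Then $D^\perp=\{v:\rho_v=0\}$, and $D$ is either a null line or Lorentzian.

If $D$ is Lorentzian, the $\rho_a$ act irreducibly on $U$. To see this, let $U_1$ be a proper non-zero invariant subspace, and let $U_2$ be its orthogonal complement with respect to $A^{-1}$. Then $u_1^T\gamma_au_2=0$ for all $u_i\in U_i$, and the positivity of $\gamma_t$ gives $U=U_1\oplus U_2$. By the Fierz identity \eqref{fierz1}, $\ell(u_1)\cdot\ell(u_2)=0$. Orthogonal null vectors are parallel, so $D$ would be a line.

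Finally, restrict to a neighbourhood on which $S\neq0$. If $D$ is Lorentzian, the image of $s$ is invariant by \eqref{anti}, so $s$ is onto and $D\subset\hat D$. Then $\hat D$ is Lorentzian too, the kernel of $s$ is trivial, and $D=\hat D$. The same argument applies with the two sides exchanged.

We are left with two cases. Either $D$ and $\hat D$ are both null lines, or $D=\hat D$ is Lorentzian and $s$ is invertible.

\section{Wave backgrounds}
\label{waves}

Suppose that $D$ and $\hat D$ are null lines. Then $\rho_a=k_aR$ for a null 1-form $k$ and an invertible operator $R$, which is symmetric with respect to $\gamma_t$. Normalise $k$ by $k(t)>0$ and $\tr R^2=1$. The tensor $k_ak_b=\tr(\rho_a\rho_b)$ is $\nabla^+$-parallel, so $k$ is too, and the eigenvalues of $R$ are constant. In the same way $\hat\rho_a=\hat k_a\hat R$ with $\nabla^-\hat k=0$.

By \eqref{anti}, $\hat k$ is a multiple of $k$. Up to sign, the factor is a ratio of eigenvalues of $R$ and $\hat R$, so it is constant. Hence $k$ is parallel for both connections. It follows that $k=\d x^+$ is parallel for the Levi-Civita connection and that $k^aH_{abc}=0$.

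Contracting \eqref{dilatino} with $u\in U$ gives $k^a\partial_a\phi=0$. The left-hand side of \eqref{einstein} therefore vanishes on contraction with $k^at^b$, and
\[
\tr\left(\gamma_k\F\hat\gamma_t\F^T\right)+\tr\left(\gamma_t\F\hat\gamma_k\F^T\right)=0.
\]
The matrices $\gamma_k$ and $\hat\gamma_k$ are semi-definite with the same sign, so $\gamma_k\F=0=\F\hat\gamma_k$. In other words $\F\in\Sigma\otimes\hat\Sigma$, where $\Sigma=\ker\gamma_k\supset U$ and $\hat\Sigma=\ker\hat\gamma_k\supset\hat U$.

These 8-dimensional bundles have parallel inner products, defined by $u^T\gamma_au'=k_a\langle u,u'\rangle$. We use them to regard $\F$ as a map $f:\hat\Sigma\to\Sigma$, so that $\F\hat\gamma_a=k_af$ on $\hat\Sigma$. By \eqref{invariant}, $f=f_0\oplus f_\perp$, where $f_0$ maps $\hat U$ to $U$ and $f_\perp$ acts between their orthogonal complements.

The right-hand side of \eqref{curv} now vanishes, and the same holds on $\hat U$. We can therefore choose parallel orthonormal frames for $U$ and $\hat U$, in which $A$ and $\hat A$ are constant. In these frames, equation \eqref{kse} shows that the Killing spinors in $V$ depend only on $x^+$, and hence so does $f_0$. Write $G_0=f_0+S$. Equations \eqref{blocks}, \eqref{alg} and \eqref{trace} become
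\begin{gather}
\tr A=0,\qquad AG_0=G_0\hat A,\qquad\cA\cB+\cB\cA=0,\qquad\cB^2=\cA^2,\label{wave1}\\
\frac{\d\cB}{\d x^+}=[\mathcal G,\cB],\qquad\mathcal G=\begin{pmatrix}0&G_0\\-G_0^T&0\end{pmatrix}.\label{wave2}
\end{gather}
Since $[\mathcal G,\cA]=0$, the conditions on $\cB$ are preserved by \eqref{wave2} and need only be imposed at one value of $x^+$.

We have shown that the background satisfies the following conditions.
\begin{itemize}
\item[(W1)] There is a parallel null 1-form $k=\d x^+$ with $k^aH_{abc}=0$ and $\F\in\Sigma\otimes\hat\Sigma$.
\item[(W2)] There are subbundles $U\subset\Sigma$ and $\hat U\subset\hat\Sigma$ with parallel orthonormal frames, such that $U\oplus\hat U$ is spanned by Killing spinors.
\item[(W3)] In these frames $f_0=G_0-S$, where $\cA$ is constant and invertible, and $G_0(x^+)$ and $\cB(x^+)$ satisfy \eqref{wave1} and \eqref{wave2}.
\end{itemize}
Conversely, under these conditions $\Omega=\cB+i\cA$ solves \eqref{omega} and \eqref{trace}, so by section \ref{review} it defines a real dual. Since $AG_0=G_0\hat A$ and $AS=-S\hat A$, this dual is
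\begin{equation}
f_0'=\operatorname{sgn}(A)\,f_0\operatorname{sgn}(\hat A),\qquad f_\perp'=f_\perp.
\label{wavedual}
\end{equation}

Apart from the linear condition in \eqref{wave1}, the function $G_0$ is arbitrary. Every resulting profile occurs in a solution. Indeed, for any $f(x^+)$ we can take $H=0$, constant $\phi$ and
\[
\d s^2=2\,\d x^+\d x^--\tfrac18\tr(ff^T)\,x^ix^i\,(\d x^+)^2+\d x^i\d x^i,
\]
for which $\Sigma\oplus\hat\Sigma$ is spanned by Killing spinors. As an example, let
\[
A=\hat A=m\sigma^3,\quad G_0=\diag(g_1,g_2),\quad B=\hat B=m\cos\theta\,\sigma^1,\quad S=m\sin\theta\,i\sigma^2,
\]
where $g_1$ and $g_2$ are arbitrary functions of $x^+$ and $\d\theta/\d x^+=g_1-g_2$. Equations \eqref{wave1} and \eqref{wave2} hold, and the duality acts by
\[
f_0=\begin{pmatrix}g_1&-m\sin\theta\\m\sin\theta&g_2\end{pmatrix}\longrightarrow f_0^T.
\]

\section{Product backgrounds}
\label{products}

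Now suppose that $D=\hat D$ is Lorentzian, so that $\dim U=\dim\hat U=n$. The covectors $\hat\gamma_a\hat u$, with $\hat u\in\hat U$, span the whole dual spinor space. This is because a non-zero spinor annihilated by all of them would, by \eqref{fierz1}, give a null vector orthogonal to $D$. The same holds for $\gamma_aU$, so \eqref{invariant} implies $\F\in U\otimes\hat U$. We can therefore write $G=\chi\hat A$, and \eqref{parallel} gives
\begin{equation}
\F=(\chi-s)\hat A,\qquad\F'=(\chi+s)\hat A,\qquad\rho_a\chi=\chi\hat\rho_a.
\label{chi}
\end{equation}

Let $\dagger$ denote the adjoint with respect to $A^{-1}$ and $\hat A^{-1}$, so that $\rho_a^\dagger=\rho_a$. Let $*$ denote the adjoint with respect to the positive forms $\gamma_t$ and $\hat\gamma_t$. Then $L^*=L^\dagger$ for a map $L$ that intertwines the $\rho_a$, and $L^*=-L^\dagger$ for a map that intertwines them with a minus sign.

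Equation \eqref{curv} becomes
\[
\mathcal R^+_{ab}=(c-\nu)[\rho_a,\rho_b],\qquad c=\chi\chi^*+ss^*,\qquad\nu=s\chi^\dagger-\chi s^\dagger.
\]
The operator $c$ is positive and commutes with the $\rho_a$, so by irreducibility it is a positive scalar. The operator $\nu$ is $\dagger$-skew and anticommutes with the $\rho_a$, so $\nu[\rho_a,\rho_b]$ is $\dagger$-symmetric. But $\mathcal R^+_{ab}$ is $\dagger$-skew, because $A$ is parallel. Hence
\begin{equation}
\mathcal R^+_{ab}=c\,[\rho_a,\rho_b]\quad\text{on }U.
\label{curv2}
\end{equation}

Thus each $[\rho_a,\rho_b]$ is the restriction to $U$ of a Lorentz generator that preserves $A$. In appendix \ref{algebra} we show that this property, together with \eqref{trace} and irreducibility, determines the $\rho_a$. There is an orthogonal splitting $D=D_0\oplus D_1$, with $D_0$ Lorentzian and
\[
\dim D_0=\dim D_1=d\in\{2,3,5\},\qquad n=4(d-1),
\]
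and a number $m>0$ such that
\begin{equation}
\{\rho_v,\rho_{v'}\}=-2m^2g(v,v'),\qquad\{\rho_w,\rho_{w'}\}=2m^2g(w,w'),\qquad[\rho_v,\rho_w]=0
\label{clifford}
\end{equation}
for $v,v'\in D_0$ and $w,w'\in D_1$.

Let $\K_0$ and $\K_1$ be the spaces of operators on $U$ that commute and anticommute, respectively, with all the $\rho_a$. Their sum $\K$ is the commutant of the products $\rho_a\rho_b$. The same appendix gives
\begin{equation}
\begin{array}{c|ccc}
d&2&3&5\\\hline
\K_0&\mathbb R&\mathbb R\oplus\mathbb RI&\mathbb R\\
\K&\mathbb C&\mathbb H&\mathbb R
\end{array}
\label{table}
\end{equation}
where $I=\rho_0\rho_1\rho_2/m^3$ is formed from an orthonormal basis of $D_0$. Elements of $\K_1$ are imaginary, and unit elements of $\K$ preserve all the forms $\gamma_a$ on $U$.

We can now find the geometry. The tensor $h_{ab}=\tr(\rho_a\rho_b)$ equals $\tr(\hat\rho_a\hat\rho_b)$ by \eqref{anti}, so it is parallel for both $\nabla^+$ and $\nabla^-$. Its eigenvalues on $D_0$, $D_1$ and $D^\perp$ are $-nm^2$, $nm^2$ and $0$. Therefore $m$ is constant, spacetime is locally a metric product $M_0\times M_1\times N$, and $H$ has no mixed components. Contracting \eqref{dilatino} with $u\in U$ shows that $\phi$ is a function on $N$.

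The real part of the last equation in \eqref{blocks} is
\begin{equation}
\nabla_as=\rho_a\zeta s,\qquad\zeta=(\chi\hat\beta+\beta\chi)s^{-1}\in\K_0.
\label{ds}
\end{equation}
Differentiating $\rho_vs+s\hat\rho_v=0$ then gives
\[
\rho_{T(a,v)}=[\rho_a,\rho_v]\,\zeta,\qquad T(a,v)=\nabla^+_av-\nabla^-_av.
\]
The left-hand side is $\dagger$-symmetric, so $\zeta$ has no real part. For $d=2$ and $d=5$, this means that $\zeta=0$ and that $H$ vanishes on $M_0\times M_1$. For $d=3$ we have $\zeta=zI$ with $z$ real, and on each of $M_0$ and $M_1$ the form $H$ is $\pm2mz$ times the volume form. Then $\d H=0$ makes $z$ constant. We set $z=0$ when $d\neq3$.

By \eqref{curv2} and \eqref{clifford}, $\nabla^+$ has sectional curvature $-4cm^2$ on $M_0$ and $4cm^2$ on $M_1$. The Levi-Civita sectional curvatures are therefore $\mp m^2(4c+z^2)$. The first is a function on $M_0$ and the second is a function on $M_1$, so $c$ is constant. Hence $M_0\times M_1$ is locally $AdS_d\times S^d$ with equal radii.

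Next consider the transformation. With $y=\chi s^{-1}\in\K_1$, equation \eqref{chi} gives
\begin{equation}
\F'=q\F,\qquad q=(y+1)(y-1)^{-1}.
\label{q}
\end{equation}
This is a unit element of $\K$, and $q\neq1$. If $q=-1$, then $\chi=0$, and so $z=0$ by \eqref{ds}.

To see that $q$ is parallel, apply the integrability condition of \eqref{kse} to a Killing spinor with value $(0,\hat u)$. It says that the $\operatorname{Hom}(\hat U,U)$-valued 1-form $\F\hat\gamma_a=\rho_a(\chi+s)$ is covariantly closed. The same is true with $\F'$ in place of $\F$, because $\Psi C^{-1}$ and its complex conjugate span the complexification of $V$. Since $\chi+s$ is invertible, it follows that
\[
(\nabla_aq)\rho_b=(\nabla_bq)\rho_a.
\]
If some $\nabla_aq$ were non-zero, every $\rho_b$ would lie in $\K\rho_a$. This is impossible, as $2d>\dim\K$. So $q$ and $y$ are parallel.

We now describe the background without reference to the duality. The map $\iota=(\chi-s)/\sqrt c=(y-1)s/\sqrt c$ from $\hat U$ to $U$ takes $\hat\gamma_a$ to $\gamma_a$, and we use it to identify the two bundles. Then $\F$ becomes the symmetric bispinor $Z=\sqrt c\,\iota\hat A\iota^T$, and
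\[
r_a\equiv Z\gamma_a=\sqrt c\,\rho_aq.
\]
Since $q\rho_a=\rho_a\bar q$, we have $r_ar_b=c\rho_a\rho_b$. So the $r_a$ obey \eqref{clifford} with $m$ replaced by $\mu=\sqrt c\,m$, and they have the same $\K$.

For $d=3$, the operator $I\rho_a$ commutes with $\K$, so \eqref{ds} gives $\nabla_a\iota=zI\rho_a\iota$. In terms of $I_r=r_0r_1r_2/\mu^3=Iq$, we have $zI\rho_a=2\xi I_rr_a$ with $\xi=z/(2\sqrt c)$. This operator is skew with respect to $Z^{-1}$. Hence $Z$, which is parallel for $\nabla^-$, is also parallel for $\nabla^+$. The background therefore satisfies the following conditions.
\begin{itemize}
\item[(P1)] It is locally $AdS_d\times S^d\times N$, with $d=2,3,5$ and equal radii. The dilaton is a function on $N$, and $H$ has no mixed components.
\item[(P2)] There are parallel subbundles $U$ and $\hat U$ of rank $4(d-1)$, such that $U\oplus\hat U$ is spanned by Killing spinors. They can be identified with one bundle $\Delta$ so that $\hat\gamma_a=\gamma_a$.
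\item[(P3)] Under this identification $\F$ is a symmetric section $Z$ of $\Delta\otimes\Delta$ that is parallel for $\nabla^\pm$. The $r_a=Z\gamma_a$ vanish along $N$ and obey \eqref{clifford} with $m=\mu>0$. On $\Delta$ we have $\nabla^+_a-\nabla^-_a=2\xi I_rr_a$, where $\xi$ is constant and vanishes unless $d=3$.
\end{itemize}
The radius is $(2\mu)^{-1}(1+\xi^2)^{-1/2}$, and $\xi=0$ exactly when $H$ vanishes on $AdS_d\times S^d$.

These conditions hold for $AdS_5\times S^5$, for $AdS_3\times S^3\times T^4$ with RR or mixed 3-form flux, and for $AdS_2\times S^2\times T^6$ supported by RR flux \cite{STWZ,wulff}. The tori can be replaced by K3 or by a Calabi-Yau threefold. In these examples $\Delta$ is the minimal spinor bundle in $2d$ dimensions, and $Z$ is the volume form of $AdS_d$ contracted with gamma matrices. For $d=3$ it is multiplied by a unit imaginary quaternion.

Conversely, assume (P1--P3). By \eqref{curv} the curvature on $\Delta$ is $[r_a,r_b]$, so $\K$ is flat. If $\xi=0$, then
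\[
\Omega=\begin{pmatrix}iZ&-Z\\-Z&-iZ\end{pmatrix}
\]
has $G=0$ and solves \eqref{omega} and \eqref{trace}. This gives $q=-1$.

Any other parallel unit section $q\neq1$ of $\K$ is $\e^{2\theta j}$, with $j$ a parallel imaginary unit, $0<\theta<\pi$ and $\theta\neq\pi/2$. We may assume that $j$ anticommutes with the $r_a$. For $d=2$ this is automatic. For $d=3$, change the identification in (P2) by a parallel unit $p\in\mathbb R\oplus\K_1$. This replaces $Z$ by $pZ$ and $I_r$ by $pI_r$ and preserves (P3), and we can choose $p$ so that $pI_r$ is orthogonal to $j$.

Let $Y=\e^{\theta j}Z$, which is symmetric and parallel, and put $e_a=Y\gamma_a$. For $d=3$ let $I_Y=\e^{\theta j}I_r$. This anticommutes with $j$, commutes with the $e_a$, and satisfies $I_Ye_a=I_rr_a$. Define
\begin{equation}
\begin{gathered}
P=Q=(i\lambda+x\,I_Yj)\,Y,\qquad S=\sin\theta\,jY,\\
x=\xi\tan\theta,\qquad\lambda=\sqrt{x^2+\sin^2\theta},
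\end{gathered}
\label{solution}
\end{equation}
where the term containing $x$ is absent for $d=2$. The entries of $\cJ$ anticommute with the $e_a$, and $\cJ^2=-1$, so $\Omega\Gamma_a\Omega=0$. Also $\tr e_a=0$ and $G=\cos\theta\,Y$.

It remains to check \eqref{blocks}. In the first two equations, the left-hand sides vanish because $P$ and $Q$ are parallel, and the right-hand sides are proportional to $\{j,e_a\}Y=0$. The third equation is
\[
2\xi\sin\theta\;I_Ye_ajY=2x\cos\theta\;I_Ye_ajY,
\]
which holds by our choice of $x$. So \eqref{solution} is a real fermionic T-duality, with $\F'=\e^{\theta j}Y=q\F$.

In summary, the case of Lorentzian $D$ occurs exactly for the backgrounds (P1--P3). Their non-trivial real duals are
\begin{equation}
\F'=q\F,\qquad q\in
\begin{cases}
U(1)&d=2,\\
Sp(1)&d=3,\\
\{\pm1\}&d=5,
\end{cases}
\label{productdual}
\end{equation}
where $q$ is parallel. Every $q\neq1$ occurs, except that $q=-1$ requires $\xi=0$.

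\section{Comments}
\label{comments}

Sections \ref{reality}--\ref{products} show that, near any point where $\F'\neq\F$, every real fermionic T-dual of a real type II solution is given by \eqref{wavedual} or \eqref{productdual}. By section \ref{reduction}, this is also the complete list of real transformations contained in the symmetry of \cite{GP}.

Many familiar backgrounds therefore have no non-trivial real dual. These include the full D-brane solutions, $AdS_4\times\mathbb{CP}^3$, $AdS_3\times S^3\times S^3\times S^1$, and $AdS_5\times X_5$ when $X_5$ is not locally round. Flat space has none either, since $f=0$ forces $G_0=S=0$ in \eqref{wave1}. The only non-trivial real dual of $AdS_5\times S^5$ reverses the sign of the 5-form.

The list $d=2,3,5$ agrees with the one that Dekel and Oz \cite{DO} obtained for self-dual supercoset models. Here it follows from reality alone, without assuming homogeneity or self-duality. We also find continuous families of real duals, which persist in the presence of NSNS flux. For $d=2$ we have $j=\pm\gamma_5$, so fermionic T-duality along four spinors performs an electric-magnetic rotation through an arbitrary angle.

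The plane wave self-dualities of \cite{BB,BOY} have $\F'=-\F$, and it was conjectured in \cite{BOY} that all pp-waves are self-dual. For a wave, $\F'=-\F$ requires $f_\perp=0$ and $G_0=0$, and then \eqref{wave2} makes $f$ constant in a parallel frame. So this form of self-duality does not extend to waves with a varying profile.

It was asked in \cite{GP} whether a real transformation could lower the amount of supersymmetry. It can. The maximally supersymmetric type IIB wave \cite{BFHP} has $f=m\diag(1_4,-1_4)$. Let $U=\hat U$ be a plane on which $f=m$, and take $G_0=0$, $S=-m$, $B=\hat B=0$ and $A=-\hat A=m\sigma^3$. The dual profile is symmetric and has trace $-4m$, so the dual has a null RR 1-form and no 3-form. Its dilatino equations allow only the 16 Killing spinors in $\Sigma\oplus\hat\Sigma$.

Our classification covers any set of mutually anticommuting supercharges. It does not cover combinations with bosonic T-duality, or chains of dualities through complex backgrounds in which later supercharges fail to anticommute with earlier ones. It also leaves open whether the quartic conditions of \cite{GP} have solutions other than the symmetry given there. A real fermionic transformation that changes the dilaton would have to go beyond the class treated here, and these are natural places to look for one.

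\appendix

\section{Conventions}
\label{conv}

The signature is $(-+\dots+)$. Majorana-Weyl spinors have 16 real components, and $\gamma_a$ and $\hat\gamma_a$ are the real symmetric chiral gamma matrices acting on $\varepsilon$ and $\hat\varepsilon$. The two chiralities are equal in type IIB and opposite in type IIA. Signs are chosen so that $\gamma_t$ and $\hat\gamma_t$ are positive for future timelike $t$. On spinors, $\nabla_a^\pm$ is the Levi-Civita derivative plus $\mp\frac18H_{abc}\gamma^{bc}$. In type IIB,
\[
\F=\tfrac18\e^\phi\left(F^{(1)}_a\gamma^a+\tfrac1{3!}F^{(3)}_{abc}\gamma^{abc}+\tfrac1{2\cdot5!}F^{(5)}_{abcde}\gamma^{abcde}\right).
\]
In type IIA, $\F$ is the corresponding sum of even forms, normalised by \eqref{kse}.

The Fierz identity $\gamma_{a(\alpha\beta}\gamma^a_{\gamma)\delta}=0$ implies that $\ell^a(u)=u^T\gamma^au$ is null, that $\ell^a(u)\gamma_au=0$, and that
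\begin{equation}
\ell(u)\cdot\ell(u')=-2\,(u^T\gamma^au')(u^T\gamma_au').
\label{fierz1}
\end{equation}
For real $u\neq0$, the vector $\ell(u)$ is non-zero. For a symmetric bispinor $W$, the same identity gives
\begin{equation}
\gamma^aW\gamma_a=-\tfrac12\tr(\gamma^aW)\,\gamma_a.
\label{fierz2}
\end{equation}

\section{The algebra of the operators $\rho_a$}
\label{algebra}

We work at a point. We assume that $D$ is Lorentzian, that the $\rho_a$ are traceless and act irreducibly on $U$, and that each $[\rho_a,\rho_b]$ is the restriction of a Lorentz generator $\Lambda_{ab}$ preserving $A$. Such a generator preserves $D$ and satisfies $[\Lambda_{ab},\rho_v]=\rho_{\Lambda_{ab}v}$.

Let $\mathfrak m\cong D$ be the span of the $\rho_a$, and let $\mathfrak h=[\mathfrak m,\mathfrak m]$. Then $\mathfrak g=\mathfrak h\oplus\mathfrak m$ is a Lie algebra, and $\mathfrak h$ preserves the metric on $\mathfrak m$. It is reductive, because it acts faithfully and irreducibly on $U$. Its centre is invariant under $\dagger$, so it splits into parts in $\mathfrak h$ and $\mathfrak m$. The first part vanishes because $\mathfrak h\subset[\mathfrak g,\mathfrak g]$. A central $\rho_v$ is $*$-symmetric, hence a scalar, and so it vanishes because it is traceless. Thus $\mathfrak g$ is semisimple, and it is the transvection algebra of a Lorentzian symmetric space.

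We use the theorem of Cahen and Wallach \cite{CW}. A simply connected Lorentzian symmetric space is the product of a Riemannian symmetric space with one of the following: a timelike line, a space of constant non-zero curvature, or a space with solvable transvection algebra. Semisimplicity leaves only the second option. So $D=D_0\oplus D_1$, where $D_0$ is Lorentzian of dimension $d\geq2$, the operators in $\rho(D_0)$ commute with those in $\rho(D_1)$, and
\begin{equation}
[[\rho_a,\rho_b],\rho_c]=\kappa\,(g_{bc}\rho_a-g_{ac}\rho_b),\qquad a,b,c\in D_0,\quad\kappa\neq0.
\label{triple}
\end{equation}

Take an orthonormal pair $t,v\in D_0$. By \eqref{triple}, $\Lambda_{tv}$ is $\kappa$ times the boost in their plane, plus a rotation of $D^\perp$. Its eigenvalues on spinors therefore have real part $\pm\kappa/2$. On the other hand, $\rho_t$, $\rho_v$ and $[\rho_t,\rho_v]$ span $\mathfrak{sl}(2,\mathbb R)$, with standard Cartan element $2[\rho_t,\rho_v]/\kappa$. The eigenvalues of this element are integers, so they are $\pm1$, and $U$ is a sum of doublets.

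Traceless $2\times2$ matrices square to scalars, and every vector in $D_0$ lies in a Lorentzian plane. So the square of every element of $\rho(D_0)$ is a scalar. Comparing with \eqref{triple} gives $\{\rho_a,\rho_b\}=\frac\kappa2g_{ab}$ on $D_0$. Since $\rho_t$ has real eigenvalues, $\kappa=-4m^2$ with $m>0$. This is the first relation in \eqref{clifford}. It also implies $h(D_0,D_1)=0$, where $h_{ab}=\tr(\rho_a\rho_b)$.

Now put $W=A$ and $W=A\gamma_vA$ in \eqref{fierz2}. Using $\tr\rho_a=0$, we obtain
\begin{equation}
\rho^a\rho_a=0,\qquad\rho^a\rho_v\rho_a=-\tfrac12h_v{}^a\rho_a.
\label{fierz3}
\end{equation}
In the first sum, $D_0$ contributes $-dm^2$, so $D_1$ contributes $dm^2$. For $v\in D_0$, the second equation is then
\[
(d-2)m^2+dm^2=\tfrac12nm^2,\qquad\text{so that}\qquad n=4(d-1).
\]
As $n\leq16$, we have $d\leq5$. For $d=2,3,4,5$, the Clifford algebra with one positive and $d-1$ negative generators is
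\[
M_2(\mathbb R),\qquad M_2(\mathbb C),\qquad M_2(\mathbb H),\qquad M_2(\mathbb H)\oplus M_2(\mathbb H),
\]
and its irreducible real modules have dimensions $2$, $4$, $8$ and $8$. This excludes $d=4$, where $n=12$. For $d=5$, the product $\rho_0\cdots\rho_4$ is central and $*$-symmetric, hence a scalar, so only one type of module occurs. In each remaining case, $U$ is two copies of an irreducible module. The commutant of $\rho(D_0)$ is then $M_2(\mathbb F)$, with $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ for $d=2,3,5$.

The elements of $\rho(D_1)$ lie in this commutant, and they are traceless and $*$-symmetric. They are therefore traceless Hermitian $2\times2$ matrices over $\mathbb F$, and they square to positive scalars. In an orthonormal basis of $D_1$ that diagonalises $h$, they anticommute, and $\rho_i^2=m_i^2$ with $\sum_im_i^2=dm^2$. The second equation in \eqref{fierz3}, with $v=i$, is
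\[
-dm^2+(2m_i^2-dm^2)=-2(d-1)m_i^2.
\]
Hence $m_i=m$ and $\dim D_1=d$, which completes the proof of \eqref{clifford}.

For $d=2,3,5$, the $\rho_a$ thus generate $M_4(\mathbb R)$, $M_4(\mathbb C)$ and $M_{16}(\mathbb R)$, which gives $\K_0$ in \eqref{table}. If $\K_1$ contains an invertible element $j$, then $\K_1=\K_0\,j$. For $d=2$, the product of the four generators is such an element, and its square is negative. For $d=3$, the $I\rho_a$ span $\mathfrak{su}(1,1)\oplus\mathfrak{su}(2)$ acting on $U=\mathbb C^2\otimes\mathbb C^2$. We can take $j$ to be the product of the real structure on the first factor and the quaternionic structure on the second, and then $j^2=-1$. For $d=5$, the product $\rho_0\cdots\rho_4$ is a non-zero scalar, so $\K_1=0$.

Finally, $*$ is a positive involution on $\K$, so it is the usual conjugation. Every $L\in\K$ satisfies $L^T\gamma_a=\gamma_aL^*$ on $U$, and hence unit elements preserve the $\gamma_a$.

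\end{document}
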